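# Test-then-pool with Exact Level, Full Consistency and Minimax Optimal Borrowing

Claude

*Autonomous unpublished manuscript*

## Abstract

Historical controls are attractive when a randomized trial has a small control arm, but they may not resemble the current controls. Yang, Liu and Evans (2026) proposed a kernel test-then-pool (TTP) procedure for this setting. Its guarantees are asymptotic, its consistency needs a geometric condition on the historical population, and its power gain is shown only empirically. We find that its limiting level can also exceed the nominal one.

We give a TTP procedure that controls the level in finite samples for every historical distribution and every fusion rule, and is consistent against every alternative. We then determine how much any valid test can gain from borrowing. Consider $m$ controls, $n$ treated units and an effect of size $\epsilon$ in maximum mean discrepancy. For every fixed bounded kernel and proportional sample sizes, borrowing raises the limiting minimax power if and only if the historical bias is a fraction less than one of $\epsilon n/(m+n)$. When no kernel eigenvalue dominates, we obtain this power in closed form and show that our procedure attains it. We also give finite-sample minimax separation rates at every level of bias.

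## 1 Introduction

Control patients can be hard to recruit, while control data from earlier trials are often plentiful. Pooling the two sources reduces variance, but introduces bias if the populations differ. TTP procedures first run a *fusion test* to decide whether to pool, and then a *causality test* for the treatment effect.

Yang, Liu and Evans (2026), henceforth YLE, developed TTP for distributional treatment effects using the maximum mean discrepancy (MMD). Their main results (Corollaries 3.17 and 3.18) assert asymptotic validity and conditional consistency, at fixed sample-size ratios and a fixed equivalence margin. They leave shrinking margins open, and they do not quantify the benefit of pooling.

Several related works address parts of this question. Zhu, Yang and Wang (2025) and Ren et al. (2025) obtain finite-sample validity by permuting only the trial labels, and Zhu et al. repeat the borrowing decision within each permutation. Yi et al. (2023) protect power by testing both with and without external controls. Our procedure uses these ideas. Kopp-Schneider et al. (2020) show that valid borrowing cannot help when a uniformly most powerful test exists. Cui, Yang and Yang (2026) derive a maximin test for a scalar Gaussian effect, with the level controlled over a prespecified bias interval.

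The closest mathematical work concerns likelihood-free testing, where a third sample is assumed to match one of two populations or a mixture of them. Gerber and Polyanskiy (2024) found its sample-size trade-off. Gerber et al. (2023) gave MMD upper bounds, and lower bounds under conditions on the eigenfunctions. Aliakbarpour et al. (2024) study discrete testing with an untrusted prediction. These results determine rates rather than exact power.

In this paper, we require validity for every historical distribution and find the best power compatible with it. Our contributions are:

- **Validity and consistency without conditions on the historical arm**, for arbitrary sample-size ratios and margins (Theorem 3.1).
- **Matching finite-sample bounds** on the detectable effect, as a function of the bias (Theorems 3.2 and 3.3).
- **The exact minimax power** when no eigenvalue dominates, attained by our procedure (Theorem 3.5).
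- **A sharp bias threshold for every fixed bounded kernel**, which covers the fixed-kernel, fixed-ratio asymptotics of YLE (Theorem 3.6).

Section 2 gives background, Section 3 presents the method and results, and Section 4 discusses what remains open. All proofs are in the appendices.

## 2 Background

We observe independent i.i.d. samples $\{x_i^c\}_{i\le m}$, $\{x_i^t\}_{i\le n}$ and $\{x_i^h\}_{i\le \ell}$ from the control, treatment and historical distributions $Q_c,Q_t,Q_h$, with $m,n\ge2$ and $\ell\ge1$. We test $\mathcal H_0:Q_c=Q_t$. A test is *valid* if it rejects with probability at most $\alpha$ under every triple with $Q_c=Q_t$. We write $\Phi$ and $z_p$ for the standard normal distribution function and quantile.

### 2.1 MMD and two-sample testing

Let $k$ be a measurable positive definite kernel with a separable reproducing kernel Hilbert space. For $X\sim Q$, let $\xi_Q$ and $\Sigma_Q$ be the mean and covariance operator of $k(\cdot,X)$. The MMD is $D(Q,Q')=\|\xi_Q-\xi_{Q'}\|$. The kernel is *characteristic* if $D$ separates distributions. The usual unbiased estimator of $D^2(Q_c,Q_t)$ is (Gretton et al., 2012)

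$$U=\frac{\sum_{i\ne j}k(x_i^c,x_j^c)}{m(m-1)}+\frac{\sum_{i\ne j}k(x_i^t,x_j^t)}{n(n-1)}-\frac{2\sum_{i,j}k(x_i^c,x_j^t)}{mn}.$$

### 2.2 Existing equivalence TTP

YLE use the equivalence test of Liu and Gandy (2026). It merges the controls when their empirical MMD, plus a bootstrap critical value at level $\alpha_f$, is below a margin $\theta$. After merging, they apply a partial bootstrap or partial permutation test. Otherwise they apply the ordinary MMD permutation test.

Their validity proof needs the causality test to remain valid conditionally on the fusion decision. This can fail at $D(Q_h,Q_c)=\theta$, where that decision stays random and is correlated with the causality statistic.

**Proposition 2.1 (Size inflation at the margin).** *Let $m=n=\ell$, $Q_c=Q_t=\mathrm{Ber}(1/4)$, $Q_h=\mathrm{Ber}(3/4)$ and $\theta=D(Q_h,Q_c)$, with any characteristic kernel. Let $\alpha<1/2$ and $\alpha_f\in(0,1)$. As $n$ and the number of resamples grow, the rejection probability of the YLE procedure converges to a limit strictly above $\alpha$, for both of its causality tests.*

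Thus Corollary 3.17 of YLE does not hold as stated at the margin.

### 2.3 Minimax power

Suppose $k(x,x)\le1$, and fix any reference distribution $P$ with $\Sigma=\Sigma_P\ne0$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the positive eigenvalues of $\Sigma$, with unit eigenvectors $e_j$. Put $s=\|\Sigma\|_{\rm HS}$ and $\zeta(x)=k(\cdot,x)-\xi_P$. For $0<\eta\le1/2$, define

$$\mathcal Q_\eta=\{Q\ll P:|dQ/dP-1|\le\eta\},$$

$$\mathcal A(\epsilon,\delta)=\{(Q_c,Q_t,Q_h)\in\mathcal Q_\eta^3:\ D(Q_c,Q_t)\ge\epsilon,\ D(Q_h,Q_c)\le\delta\}.$$

The *minimax power* $\Pi_\eta(\epsilon,\delta)$ is the supremum, over valid tests, of the infimum of the power over $\mathcal A(\epsilon,\delta)$. The bias bound $\delta$ restricts only the alternatives. We write $\Pi^0_\eta(\epsilon)$ for the same quantity over tests that ignore the historical sample.

Since a variance is a minimal mean squared deviation,

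$$(1-\eta)\Sigma\preceq\Sigma_Q\preceq(1+\eta)\Sigma\qquad\text{for }Q\in\mathcal Q_\eta.\tag{1}$$

## 3 Method

Put $N=m+n$ and, for $r\ge0$, $\bar r=(1-r)_+$. Define

$$\lambda=\frac nN,\qquad a=\frac{mn}N,\qquad b=\lambda^2\frac{N\ell}{N+\ell},\qquad \nu_r=\sqrt{a^2+2ab\,\bar r^{\,2}}.$$

Here $a$ is the effective sample size of the trial, and $a+b=n(m+\ell)/(N+\ell)$ is the effective size after full pooling. We also write

$$\mu=\xi_c-\xi_t,\qquad \xi_d=(1-\lambda)\xi_c+\lambda\xi_t,\qquad \omega=(\xi_h-\xi_d)/\lambda .$$

Then $\|\omega-\mu\|=D(Q_h,Q_c)/\lambda$. If the bias is small, the historical arm therefore indicates the *direction* of the effect.

### 3.1 Causality test: weighted partial permutation

Let $Z_1,\dots,Z_N$ be the trial outcomes. Set $v_i=1/m$ for controls and $v_i=-1/n$ for treated units. We estimate $\langle\mu,\omega\rangle$ by

$$L=\frac1\lambda\sum_{i=1}^Nv_i\Big\{\frac1\ell\sum_{j=1}^\ell k(Z_i,x_j^h)-\frac1{N-2}\sum_{j\ne i}k(Z_i,Z_j)\Big\}.$$

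A fusion test $\phi_f$ is any possibly randomized rule that maps the labelled data to $\{0,1\}$, with $1$ meaning merge. Our statistic is

$$T=a^2U+2ab\,\bar r\,\phi_f\,L .$$

For $r=0$ and $\phi_f\equiv1$, this is a diagonal-free version of YLE's partial permutation statistic, up to scale and label-invariant terms. Larger values of $r$ discount the historical arm.

### 3.2 The overall procedure

**Algorithm 1 (Exact TTP).** Choose positive levels $\alpha_0+\alpha_1=\alpha$, a number $r\ge0$, a fusion test $\phi_f$, and $B$ with $(B+1)\min(\alpha_0,\alpha_1)\ge1$.

1. Draw independent uniform permutations $\pi_1,\dots,\pi_B$ of the trial labels.
2. For the observed labels and for each $\pi_j$, run the fusion test afresh and compute $U$ and $T$.
3. Set $p_T=(1+\#\{j:T^{\pi_j}\ge T\})/(B+1)$, and define $p_U$ in the same way.
4. Reject $\mathcal H_0$ if $p_U\le\alpha_0$ or $p_T\le\alpha_1$.

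**Theorem 3.1 (Validity and full consistency).**

1. *Algorithm 1 is valid for all $m,n,\ell$, all kernels and all fusion tests.*
2. *Let $k$ be characteristic, let $Q_c\ne Q_t$, and suppose $\mathbb E\sqrt{k(X,X)}<\infty$ under both. For fixed $\alpha_0$, the power tends to one as $\min(m,n)\to\infty$, uniformly in $Q_h$, $\ell$, $r$ and $\phi_f$.*

The proof is in Appendix B.2. Part 1 also allows a kernel chosen from the unlabelled trial data and the historical data, as in the median heuristic. Our power results concern deterministic kernels.

### 3.3 Finite-sample power

Let $\Lambda$ and $S$ be the largest operator norm and the largest Hilbert–Schmidt norm among the covariance operators of the three arms.

**Theorem 3.2 (Upper bound).** *Suppose $\mathbb Ek(X,X)<\infty$ in each arm. Fix $r\in[0,1)$ and $\beta\in(0,1)$. There is $C=C(\alpha_0,\alpha_1,\beta,r)$ such that, for $a\ge C$, Algorithm 1 has the following properties.*

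1. *Its power is at least $1-\beta$ if $D^2(Q_c,Q_t)\ge CS/a$. Here $Q_h$ is arbitrary and may be omitted from the definition of $S$.*
2. *Its power is at least $1-\beta-\Pr(\phi_f=0)$ if $D(Q_h,Q_c)\le\delta$ and*
$$D^2(Q_c,Q_t)\ge C\Big\{\frac\Lambda a+\frac S{\nu_0}+\min\Big(\delta^2,\frac Sa\Big)\Big\}.$$

The procedure does not use $\delta$, $\Lambda$ or $S$. For the converse, let $f_1=\langle e_1,\zeta\rangle/\sqrt{\sigma_1}$ and

$$\rho^2=\frac{\sigma_1}a+\frac s{\nu_0}+\min\Big(\delta^2,\frac sa\Big).$$

**Theorem 3.3 (Lower bound).** *Let $\alpha+\beta<1$. There is $c=c(\alpha,\beta)>0$ such that, for every $k$ and $P$ as in Section 2.3 and all sample sizes with $a\ge\|f_1\|_\infty^2$,*

$$\epsilon^2\le c\min(\rho^2,s^2)\quad\Longrightarrow\quad\Pi_{1/2}(\epsilon,\delta)<1-\beta .$$

Since $\rho^2\le3s/a$, the cap $s^2$ affects only the constant once $as\ge1$. By (1), Algorithm 1 with $\phi_f\equiv1$ is then rate optimal for all $\delta$ simultaneously. The proofs are in Appendices B.3 and B.4.

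For example, let $P$ be uniform on $d$ points, $k(x,y)=\mathbb 1\{x=y\}$ and $m\le n=\ell$. Measure the effect and the bias by the $L^2(P)$ distance between densities. The squared separation rate becomes

$$\frac1m+\sqrt{\frac d{mn}}+\min\Big(\delta^2,\frac{\sqrt d}m\Big),$$

compared with $\sqrt d/m$ without borrowing. At $\delta=0$ this has the form of the trade-off of Gerber and Polyanskiy (2024). The roles of the two operator norms parallel those in Blanchard and Fermanian (2021).

### 3.4 Exact minimax power

At proportional sample sizes, borrowing changes constants rather than rates. We now find these constants. All of $k,P,m,n,\ell,\eta,\epsilon$ may vary along a sequence, with $k(x,x)\le1$.

**Assumption 3.4 (No dominant eigenvalue).** *We have $\eta\to0$, $\eta^2\nu_rs\to\infty$ and $\sigma_1\nu_r/(as)\to0$.*

Since $s^2\le\sigma_1$, this implies $a\to\infty$. At fixed ratios, a suitable $\eta$ exists exactly when $\sigma_1/s\to0$ and $ns\to\infty$. One example is a Gaussian kernel on $\mathbb R^d$ with bandwidth $\varsigma\to0$ and $n\varsigma^{d/2}\to\infty$, when $P$ has a fixed bounded density. The assumption also allows $m\ll n$.

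**Theorem 3.5 (Exact minimax power).** *Fix $r\ge0$ with $r\ne1$. Suppose Assumption 3.4 holds and $\nu_r\epsilon^2/(\sqrt2s)\to\kappa\in(0,\infty)$. Then*

$$\Pi_\eta(\epsilon,r\lambda\epsilon)\longrightarrow\Phi(\kappa-z_{1-\alpha}).$$

*Algorithm 1 with this $r$ attains the limit if $B\to\infty$ and $\alpha_0\to0$. The fusion test may be $\phi_f\equiv1$, or the equivalence test of Section 2.2 with fixed $\alpha_f$ and any margins satisfying $\theta^2\min(m,n,\ell)\to\infty$. For $r>1$, $\Pi^0_\eta(\epsilon)$ has the same limit.*

The proof is in Appendix B.5. The limit has the classical form of sharp minimax testing (Ingster and Suslina, 2003), with effective sample size $\nu_r$. With unbiased historical controls, this size is

$$\nu_0=\sqrt{(a+b)^2-b^2}.$$

Pooling under the *assumption* $Q_h=Q_c$ would give $a+b$, so the term $b^2$ is the exact cost of validity. At YLE's design $(m,n,\ell)=(50,100,100)$, the three sizes are $a=33.3$, $\nu_0=53.7$ and $a+b=60$.

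Letting $\alpha_0\to0$ need not sacrifice consistency. By Lemma A.2, it persists for a fixed bounded characteristic kernel whenever $\alpha_0a\to\infty$.

### 3.5 The bias threshold for a fixed kernel

For a fixed kernel, Assumption 3.4 fails. The threshold $r=1$ nevertheless remains exact.

**Theorem 3.6 (When borrowing helps).** *Fix $k$ and $P$ as in Section 2.3, and $\kappa>0$. Suppose $a\to\infty$, $b/a\to b_*\in(0,\infty)$, $\eta\to0$ and $\eta^2a\to\infty$. Put $\epsilon=\kappa/\sqrt a$. Then $\Pi_\eta^0(\epsilon)$ converges to some $\Pi_*\in(\alpha,1)$, and*

$$\lim\Pi_\eta(\epsilon,r\lambda\epsilon)=\Pi_*\quad\text{if }r\ge1,\qquad\qquad\liminf\Pi_\eta(\epsilon,r\lambda\epsilon)>\Pi_*\quad\text{if }0\le r<1.$$

The proof is in Appendix B.6. The threshold has a simple explanation. Once the bias may equal $\lambda\epsilon$, the historical distribution may be the mixture $(1-\lambda)Q_c+\lambda Q_t$. Then $\omega=0$, and the historical arm says nothing about the direction of the effect.

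### 3.6 Choosing the equivalence radius

In Algorithm 1, the margin affects neither validity nor consistency. It may shrink at any rate, or be computed from the data inside $\phi_f$. Its role is to discard a distant historical arm, in which case $T$ reduces to the trial-only statistic.

Theorem 3.5 shows that any margin of larger order than $\min(m,n,\ell)^{-1/2}$ preserves optimality. Smaller biases are handled by the weight. For a design effect $\epsilon$ and an anticipated bias $\delta$, the optimal choice in that theorem is $r=\delta/(\lambda\epsilon)$.

## 4 Discussion

A TTP procedure can be valid in finite samples and consistent against every alternative while obtaining the largest possible gain from historical controls. That gain disappears when the bias reaches $n/(m+n)$ times the effect.

Three questions remain open. First, we have no closed form for the minimax power with a fixed kernel, and the improving test in Theorem 3.6 depends on $P$ and is not Algorithm 1. Second, the rate is attained without knowing the bias, but the exact constant uses $r$. Third, Theorem 3.5 does not cover $r=1$, or regimes in which the leading eigenvalue contributes at first order.

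## Appendix A. Auxiliary results

Throughout, $\nu=\nu_r$, and $C_r$ denotes a constant depending only on $r$.

### A.1 Moments of the statistic

Take $\phi_f\equiv1$. List all $N+\ell$ observations as $X_i$, and write $k(\cdot,X_i)=\xi_i+\zeta_i$, where $\zeta_i$ is centred with covariance $\Sigma_i$. Then

$$T=\sum_{i\ne j}M_{ij}k(X_i,X_j),\qquad M=a^2M^U+2ab\bar rM^L,$$

for symmetric matrices with zero diagonal.

The matrix $M^U$ is supported on the trial indices, and

$$M^U=vv^\top-\frac{H_c}{m(m-1)}-\frac{H_t}{n(n-1)},\tag{2}$$

where $H_c$ and $H_t$ are the centring projections within the two arms. The entries of $M^L$ are:

- $v_i/(2\lambda\ell)$ for a trial index $i$ and a historical index;
- $-(v_i+v_j)/\{2\lambda(N-2)\}$ for distinct trial indices;
- zero for two historical indices.

Both matrices have zero row sums. Consequently $M^U$ is Frobenius-orthogonal to $M^L$, even if they are built from different labellings. Using $\sum v_i=0$ and $\sum v_i^2=1/a$, we find

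$$\|M^U\|_F^2=\frac1{m(m-1)}+\frac1{n(n-1)}+\frac2{mn},\qquad\|M^L\|_F^2=\frac{\sum v_i^2}{2\lambda^2}\Big(\frac1\ell+\frac1{N-2}\Big).\tag{3}$$

Together with $|v_i|\le1/a$ and $b\le\lambda^2\min(N,\ell)$, these formulas give

$$\|M\|_F^2\le2\nu^2,\quad\|M\|_F^2=\{1+O(1/a)\}\nu^2,\quad\max_{i,j}|M_{ij}|\le6,\quad\max_i\sum_jM_{ij}^2=O(\nu^2/a).\tag{4}$$

A relabelling $\pi$ replaces $v$ by $v^\pi$ and $M$ by $M^\pi$. Put $\varrho=a\langle v,v^\pi\rangle\in[-1,1]$. The observed labelling has $\varrho=1$, and a uniform one has $\mathbb E\varrho^2=1/(N-1)$. Let $\Gamma=\|\mu\|+\|\omega\|$ if $r<1$, and $\Gamma=\|\mu\|$ otherwise.

**Lemma A.1.** *For each fixed $\pi$, we have $T^\pi=T_0^\pi+T_1^\pi+T_2^\pi$. The term $T_0^\pi$ is deterministic, the other two are centred, and*

$$\big|T_0^\pi-a^2\varrho^2\|\mu\|^2-2ab\bar r\varrho\langle\mu,\omega\rangle\big|\le6a\|\mu\|^2,$$

$$\mathbb E(T_1^\pi)^2\le C_r\Lambda\nu^4\Gamma^2/a,\qquad\mathbb E(T_2^\pi)^2\le4S^2\nu^2 .$$

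*For uniform $\pi$, $\mathbb E(T_0^\pi)^2\le C_r\nu^4\Gamma^4/a$.*

*Proof.* Write $\xi_i=\xi_d+x_i\mu+y_i\omega$. Here $x=av$ on the trial indices and $0$ elsewhere, while $y=\lambda$ on the historical indices and $0$ elsewhere. We have $|x|^2=a$ and $M^\pi y=ab\bar rv^\pi$. Since the row sums vanish, $\xi_d$ drops out, and

$$T_0^\pi=\langle x,M^\pi x\rangle\|\mu\|^2+2ab\bar r\varrho\langle\mu,\omega\rangle,$$

$$T_1^\pi=2\sum_i\big\langle\zeta_i,(M^\pi x)_i\mu+(M^\pi y)_i\omega\big\rangle,\qquad T_2^\pi=\sum_{i\ne j}M_{ij}^\pi\langle\zeta_i,\zeta_j\rangle .$$

By (2), $|\langle x,M^{U,\pi}x\rangle-\varrho^2|\le2/a$. Also

$$|\langle x,M^{L,\pi}x\rangle|=\frac{|\sum_iv_i^\pi x_i^2|}{\lambda(N-2)}\le\frac1{\lambda(N-2)}.$$

These give the bound on $T_0^\pi$, since $2ab/\{\lambda(N-2)\}\le4a$. Next,

$$\mathbb E(T_1^\pi)^2\le8\Lambda\big(2a\nu^2\|\mu\|^2+ab^2\bar r^2\|\omega\|^2\big),$$

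and we use $a\le\nu$ and $2ab\bar r^2\le\nu^2$. Finally, $\mathbb E(T_2^\pi)^2=2\sum_{i\neq j}(M^\pi_{ij})^2\operatorname{tr}(\Sigma_i\Sigma_j)\le4S^2\nu^2$. The last claim follows from $\mathbb E\varrho^2\le1/a$. ∎

The next lemma uses the two-moment method of Kim, Balakrishnan and Wasserman (2022).

**Lemma A.2.** *Let $\mu\ne0$, $(B+1)\alpha'\ge1$ and*

$$\mathcal E(\nu)=\frac1a+\frac\Lambda{a\|\mu\|^2}+\frac{S^2}{\nu^2\|\mu\|^4}.$$

*Then $\Pr(p_U>\alpha')\le C\mathcal E(a)/\alpha'$, where only $Q_c$ and $Q_t$ enter $\Lambda$ and $S$. If $r<1$ and $\|\omega-\mu\|\le\frac{1+r}2\|\mu\|$, then for any fusion test*

$$\Pr(p_T>\alpha')\le C_r\mathcal E(\nu)/\alpha'+\Pr(\phi_f=0).$$

*Proof.* If $p_T>\alpha'$, at least $\lfloor\alpha'(B+1)\rfloor\ge\alpha'B/2$ permuted statistics are at least $T$. Markov's inequality therefore gives, for every $t$,

$$\Pr(p_T>\alpha')\le\Pr(T\le t)+\frac2{\alpha'}\Pr(T^\pi>t).\tag{5}$$

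The claims are trivial for $a<12$, so assume $a\ge12$. We have $\Gamma\le3\|\mu\|$ and $\langle\mu,\omega\rangle\ge\bar r\|\mu\|^2/2$. Hence

$$T_0\ge(a^2+ab\bar r^2-6a)\|\mu\|^2\ge\nu^2\|\mu\|^2/2 .$$

For $\phi_f\equiv1$, take $t=\nu^2\|\mu\|^2/4$ in (5), and apply Lemma A.1 and Chebyshev's inequality. The same argument with $r=1$ treats $U$.

For a general fusion test, the observed statistic differs from the always-merge statistic only when $\phi_f=0$. Each permuted statistic equals either the always-merge statistic or $a^2U^\pi$. Lemma A.1 with $r=1$, together with $a\le\nu$, gives $\Pr(a^2U^\pi>t)\le C\mathcal E(\nu)$. ∎

### A.2 Limiting distribution

**Lemma A.3.** *Suppose Assumption 3.4 holds and $\phi_f\equiv1$. Along any sequence of triples in $\mathcal Q_\eta^3$ with $\Gamma^2=O(s/\nu)$, and for independent uniform $\pi,\pi'$,*

$$\frac{T-T_0}{\sqrt2\nu s}\rightsquigarrow\mathcal N(0,1),\qquad\frac{(T^\pi,T^{\pi'})}{\sqrt2\nu s}\rightsquigarrow\mathcal N(0,I_2).$$

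*Proof.* By Lemma A.1 and (1), the terms $T_1$, $T_1^\pi$ and $T_0^\pi$ are $o_{\Pr}(\nu s)$. It remains to treat $T_2$.

We use Proposition 3.2 of de Jong (1987). Let $W_{ij}$ be functions of pairs of independent variables, with mean zero given either argument. Then $W=\sum_{i<j}W_{ij}$ is asymptotically normal after standardization if the three sums

$$\sum\mathbb EW_{ij}^4,\qquad\sum\mathbb EW_{ij}^2W_{il}^2,\qquad\sum\mathbb EW_{ij}W_{jl}W_{lp}W_{pi},$$

taken over distinct indices, are $o\{(\operatorname{Var}W)^2\}$.

Take $W_{ij}=2A_{ij}\langle\zeta_i,\zeta_j\rangle$, where

$$\max|A_{ij}|=O(1),\qquad \max_i\sum_jA_{ij}^2=O(\nu^2/a),\qquad \|A\|_F^2\asymp\nu^2.$$

By (1), $\operatorname{Var}W\sim2\|A\|_F^2s^2$. Since $\|\zeta_i\|\le2$, we have

$$\mathbb E\langle\zeta_i,\zeta_j\rangle^4=O(s^2),\quad\mathbb E\langle\zeta_i,\Sigma_j\zeta_i\rangle\langle\zeta_i,\Sigma_l\zeta_i\rangle=O(\sigma_1s^2),\quad|\operatorname{tr}(\Sigma_i\Sigma_j\Sigma_l\Sigma_p)|=O(\sigma_1^2s^2).$$

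Moreover, $\sum|A_{ij}A_{jl}A_{lp}A_{pi}|\le\|A\|_F^4$. After division by $\nu^4s^4$, the three sums are therefore

$$O\big((\nu s)^{-2}\big),\qquad O\big(\sigma_1/(as^2)\big),\qquad O(\sigma_1^2/s^2).$$

All three vanish by Assumption 3.4. Taking $A=M$ and using (4) proves the first claim.

For the second, put $\tilde\varrho=a\langle v^\pi,v^{\pi'}\rangle=o_{\Pr}(1)$. The last two terms of (2) have Frobenius norm $o(1/a)$, so $\langle M^{U,\pi},M^{U,\pi'}\rangle_F=\{\tilde\varrho^2+o(1)\}/a^2$. The matrix $M^L$ is linear in $v$, and its norm formula in (3) holds for every zero-sum $v$. Polarization gives $\langle M^{L,\pi},M^{L,\pi'}\rangle_F=\tilde\varrho\|M^L\|_F^2$.

Thus $\langle M^\pi,M^{\pi'}\rangle_F=o_{\Pr}(\nu^2)$. Apply the preceding argument conditionally on $\pi,\pi'$ to $A=t_1M^\pi+t_2M^{\pi'}$, and use the Cramér–Wold device. ∎

### A.3 A least favourable prior

Put $\bar k(x,y)=\langle\zeta(x),\zeta(y)\rangle$. Then $\bar k(x,x)\le4$ and $\iint\bar k^2\,dP\,dP=s^2$. Let $G$ be a jointly measurable centred Gaussian process with covariance $\bar k$. For $\tau>0$, define

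$$F(x)=\frac\eta2\sin\frac{2\tau G(x)}\eta,\qquad f=F-\int F\,dP,\qquad\mu_f=\int\zeta f\,dP .$$

We have $|f|\le\eta$. Hence $1+uf$ is the $P$-density of a member of $\mathcal Q_\eta$ whenever $|u|\le1$.

**Lemma A.4 (Size of the effect).** *We have $\big|\|\mu_f\|/(\tau s)-\sqrt Y\big|\le R$, where*

$$\mathbb ER^2\le192(\tau/\eta)^4,\qquad \mathbb EY=1,\qquad \operatorname{Var}Y\le2\sigma_1^2/s^2,\qquad \Pr(Y\le t)\le\sqrt{et}\ \ (t>0).$$

*Proof.* The vector $\int\zeta G\,dP$ is Gaussian with covariance $\Sigma^2$. Its squared norm is $s^2Y$, where $Y=\sum_j\sigma_j^2g_j^2/s^2$ for independent standard normal $g_j$. This gives the mean and variance of $Y$. Also $\mathbb Ee^{-Y/(2t)}\le(1+1/t)^{-1/2}\le\sqrt t$, which gives the lower tail bound.

Let $\chi(y)=\frac\eta2\sin(2y/\eta)-y$. This function is odd, and $|\chi'(y)|\le2y^2/\eta^2$. The Gaussian covariance identity and Cauchy–Schwarz give

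$$|\mathbb E\chi(\tau G(x))\chi(\tau G(y))|\le\tau^2|\bar k(x,y)|\sup_{x'}\mathbb E\chi'(\tau G(x'))^2\le192(\tau/\eta)^4\tau^2|\bar k(x,y)|.$$

Now $\mu_f-\tau\int\zeta G\,dP=\int\zeta\,\chi(\tau G)\,dP$. Its expected squared norm is therefore at most $192(\tau/\eta)^4\tau^2s^2$. ∎

We will use the following consequence of Taylor's theorem. For densities $p,q\ge1-\eta$,

$$\mathrm{KL}(p\,\|\,q)\le\frac{\|p-q\|^2_{L^2(P)}}{2(1-\eta)}.\tag{6}$$

**Lemma A.5 (Posterior mean).** *Let $u_i\in[-1,1]$ be observed coefficients, independent of $G$, with $\sum_i\mathbb Eu_i^2\le\mathcal J$. Given $G$ and the $u_i$, draw independent observations with densities $1+u_if$. If $\mathcal D$ denotes all these data, then*

$$\mathbb E\big\|\mathbb E[f\mid\mathcal D]\big\|_{L^2(P)}^2\le\frac{\tau^4s^2\mathcal J}{1-\eta}.$$

*Proof.* By conditioning, we may take the $u_i$ to be fixed. Fix $x$ with $\bar k(x,x)>0$, and put $g=G(x)/\sqrt{\bar k(x,x)}$. Write

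$$G(y)=g\,\bar k(x,y)/\sqrt{\bar k(x,x)}+G^\perp(y),$$

where $G^\perp$ is independent of $g$.

The variable $F(x)$ is a centred Lipschitz function of $g$, so it is sub-Gaussian with variance proxy $\tau^2\bar k(x,x)$. We apply the Donsker–Varadhan inequality to the posterior of $g$, as in Russo and Zou (2016). Writing $I$ for mutual information, we obtain

$$\mathbb E\big(\mathbb E[F(x)\mid\mathcal D]\big)^2\le2\tau^2\bar k(x,x)\,I(g;\mathcal D)\le2\tau^2\bar k(x,x)\,I(g;\mathcal D\mid G^\perp).$$

The second step uses the independence of $g$ and $G^\perp$.

The last mutual information is at most the expected divergence from any law that depends only on $G^\perp$. Choose the product of the densities $1+u_i\mathbb E[f\mid G^\perp]$. Since centring is a contraction in $L^2(P)$, (6) gives

$$I(g;\mathcal D\mid G^\perp)\le\frac{\mathcal J}{2(1-\eta)}\int\mathbb E\operatorname{Var}\{F(y)\mid G^\perp\}\,dP(y)\le\frac{\mathcal J\tau^2}{2(1-\eta)}\int\frac{\bar k(x,y)^2}{\bar k(x,x)}\,dP(y).$$

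Combine the two displays, integrate over $x$, and use the contraction once more. ∎

For $r\in[0,1]$, set

$$u_d=-\frac{\lambda\bar r\ell}{N+\ell},\qquad u_h=\frac{\lambda\bar rN}{N+\ell},\qquad u_c=u_d+\lambda,\qquad u_t=u_d-(1-\lambda).$$

All four lie in $[-1,1]$, and $Nu_d^2+\ell u_h^2=b\bar r^2$.

Let $\mathbb P_1$ be the law of the three samples, averaged over $G$, when their densities are $1+u_cf$, $1+u_tf$ and $1+u_hf$. Under this prior,

$$\mu=\mu_f,\qquad\omega=\bar r\mu_f,\qquad D(Q_h,Q_c)=r\lambda\|\mu_f\|.$$

Define $\mathbb P_0$ in the same way, with $u_c$ and $u_t$ both replaced by $u_d$. It is a mixture of null distributions.

**Lemma A.6 (Divergence).** *Suppose $t>1$, $tN$ is an integer, and $p=1-t/\{(t-1)^2a\}>0$. Then*

$$\mathrm{KL}(\mathbb P_1\,\|\,\mathbb P_0)\le\frac{t^2}{p(1-\eta)^2}\cdot\frac{\tau^4s^2\nu_r^2}4 .$$

*Proof.* Consider an enlarged trial with $tN$ units. Their labels $A_i$ are independent of each other and of $G$, and indicate treatment with probability $\lambda$. Under the alternative, $Z_i$ has density $1+u_{A_i}f$. Under the null, it has density $1+u_df$. The historical sample $H$ is unchanged. Let $\mathcal K$ be the divergence between these two experiments.

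The number of controls has mean $tm$ and variance $ta$. By Chebyshev's inequality, with probability at least $p$ there are at least $m$ controls and $n$ treated units. Conditioning on the labels and discarding surplus observations shows that $\mathcal K\ge p\,\mathrm{KL}(\mathbb P_1\|\mathbb P_0)$.

Since $(1-\lambda)u_c+\lambda u_t=u_d$, the unlabelled data $(Z,H)$ have the same law in both experiments. Under the null, the labels are independent of these data. Put $\mathcal D_i=(Z_{-i},H,A_{<i})$, which is independent of $A_i$. The chain rule gives

$$\mathcal K=\sum_{i\le tN}I(A_i;Z_i\mid\mathcal D_i),$$

with the mutual information computed under the alternative.

Given $\mathcal D_i$ and $A_i$, the density of $Z_i$ is $1+u_{A_i}\hat f_i$, where $\hat f_i=\mathbb E[f\mid\mathcal D_i]$. Given $\mathcal D_i$ alone, it is $1+u_d\hat f_i$. As $\operatorname{Var}u_{A_i}=\lambda(1-\lambda)$, (6) yields

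$$I(A_i;Z_i\mid\mathcal D_i)\le\frac{\lambda(1-\lambda)}{2(1-\eta)}\,\mathbb E\|\hat f_i\|^2_{L^2(P)}.$$

Lemma A.5 applies to $\mathcal D_i$ with $\mathcal J=tb\bar r^2+(i-1)\lambda(1-\lambda)$. Sum over $i$ and use $N\lambda(1-\lambda)=a$ to get

$$\mathcal K\le\frac{\tau^4s^2}{2(1-\eta)^2}\Big(t^2ab\bar r^2+\frac{t^2a^2}2\Big).\qquad∎$$

## Appendix B. Main proofs

### B.1 Proof of Proposition 2.1

For binary outcomes, $D$ is proportional to the absolute difference of success probabilities. Let $Y_c,Y_t,Y_h$ be the standardized sample means, which are asymptotically independent standard normal variables. Put $Y=(Y_c-Y_t)/\sqrt2$.

Write $\bar x_d=(\bar x_c+\bar x_t)/2$. YLE's partial permutation and partial bootstrap statistics are proportional to

$$\{\tfrac34(\bar x_c-\bar x_t)+\tfrac12(\bar x_h-\bar x_d)\}^2\qquad\text{and}\qquad(\bar x_c-\bar x_t)(\bar x_h-\bar x_t),$$

respectively. Both $\bar x_h-\bar x_d$ and $\bar x_h-\bar x_t$ tend to $1/2$. The central limit theorem for sample means, with its bootstrap and permutation versions, gives the following up to events of vanishing probability.

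- Merging occurs when $Y_c-Y_h>q$, where $q$ is the $(1-\alpha_f)$-quantile of a sum of two independent half-normal variables.
- After merging, either causality test rejects when $Y>z_{1-\alpha}$.
- Without merging, the test rejects when $|Y|>z_{1-\alpha/2}$.

In the Gaussian limit, $g(y)=\Pr(Y_c-Y_h>q\mid Y=y)$ is strictly increasing. The limiting rejection probability is

$$\alpha+\mathbb E[g(Y);\,z_{1-\alpha}<Y\le z_{1-\alpha/2}]-\mathbb E[g(Y);\,Y<-z_{1-\alpha/2}].$$

Both events have probability $\alpha/2$, and $g$ is strictly larger on the first. ∎

### B.2 Proof of Theorem 3.1

Under $\mathcal H_0$, the trial outcomes are exchangeable given the historical sample. The same rule, including the fusion test, is applied to every labelling. Hence $T,T^{\pi_1},\dots,T^{\pi_B}$ are exchangeable, and $\Pr(p_T\le\alpha_1)\le\alpha_1$. Likewise $\Pr(p_U\le\alpha_0)\le\alpha_0$. A union bound proves part 1.

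For part 2, put $w_i=k(\cdot,Z_i)$. By (2), $U^\pi\le\|\sum_iv_i^\pi w_i\|^2$, and

$$0\le\|\hat\xi_c-\hat\xi_t\|^2-U\le\frac{\sum_{\rm control}\|w_i\|^2}{m(m-1)}+\frac{\sum_{\rm treated}\|w_i\|^2}{n(n-1)}.$$

The right side tends to zero by the Marcinkiewicz–Zygmund law. Thus $U\to\|\mu\|^2>0$ by the strong law in Hilbert space.

Now split each $w_i$ according to whether $\|w_i\|\le R$. The bounded parts contribute at most $2R^2/a$ to the second moment of $\sum_iv_i^\pi w_i$. Since $\mathbb E|v_i^\pi|=2/N$, the remaining parts contribute at most $2\max_i\mathbb E[\|w_i\|;\|w_i\|>R]$ to its expected norm. Letting $a\to\infty$ and then $R\to\infty$ shows that $\sum_iv_i^\pi w_i\to0$ in probability.

Inequality (5) for $U$, with $t=\|\mu\|^2/2$, gives $\Pr(p_U>\alpha_0)\to0$. This probability does not involve $Q_h$, $\ell$, $r$ or $\phi_f$. ∎

### B.3 Proof of Theorem 3.2

Part 1 follows from Lemma A.2 for $U$, since $\Lambda\le S$.

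For part 2, we enlarge $C$ if necessary and consider three cases.

- If $\delta^2\ge S/a$, part 1 applies.
- If $\lambda\le1/2$, then $b\le\lambda n\le a$. So $\nu_0\le\sqrt3a$, and part 1 applies again.
- Otherwise, $\|\omega-\mu\|\le2\delta\le\|\mu\|/2$ once $C\ge16$. Apply Lemma A.2 for $T$, using $\nu_r\ge(1-r)\nu_0$. ∎

### B.4 Proof of Theorem 3.3

Put $\iota=(1-\alpha-\beta)/3$. By Pinsker's inequality, it suffices to construct a null mixture and an alternative mixture with divergence at most $2\iota^2$, whose alternative prior gives $\mathcal A(\epsilon,\delta)$ mass at least $1-\iota$. The minimax power is then at most $\alpha+2\iota<1-\beta$.

We have $\epsilon^2\le cs^2$, and $\epsilon^2$ is at most $3c$ times one of the three terms of $\rho^2$.

*First term.* Let $f=\epsilon f_1/\sqrt{\sigma_1}$, so that $\|f\|_\infty^2\le3c\le1/4$ for small $c$. Under the alternative, give $Q_c$ and $Q_h$ density $1+\lambda f$, and give $Q_t$ density $1-(1-\lambda)f$. Then the effect is $\epsilon$ and the bias is zero. Under the null, keep $Q_h$ and set $Q_c=Q_t=P$. By (6), the divergence is at most $a\epsilon^2/\sigma_1\le3c$.

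*Second and third terms.* Use the prior of Appendix A.3 with $\eta=1/2$ and $\tau s=A\epsilon$. Take $r=0$ for the second term and $r=1$ for the third. In either case $\nu_r\epsilon^2/s\le3c$, and $\tau^2\le A^2c$.

By Lemma A.4, we may choose $A$ large and then $c$ small so that $\epsilon\le\|\mu_f\|\le A^2\epsilon$ with probability at least $1-\iota$. For $r=0$ the bias is zero. For $r=1$ it is at most $A^2\epsilon$ on this event, which is at most $\delta$ once $3cA^4\le1$.

Lemma A.6 with $t=4$ and $a\ge1$ bounds the divergence by $30\tau^4s^2\nu_r^2\le270A^4c^2$. Taking $c$ small completes the proof. ∎

### B.5 Proof of Theorem 3.5

*Attainment.* Take any sequence of triples in $\mathcal A(\epsilon,r\lambda\epsilon)$. Passing to a subsequence, assume $\nu\|\mu\|^2/(\sqrt2s)\to\kappa'\in[\kappa,\infty]$.

We first check the fusion test. As $k(x,x)\le1$, each empirical embedding and each of its bootstrap versions has mean squared error at most the reciprocal of its sample size. The bootstrap critical value is therefore $O_{\Pr}(m^{-1/2}+\ell^{-1/2})$. The empirical MMD between the controls is at most $r\lambda\epsilon$ plus an error of the same order. For a randomly relabelled control arm, we add $\|\mu\|$ to this bound.

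Since $\epsilon=O(a^{-1/2})$, the observed data are merged with probability tending to one. If $\kappa'<\infty$, then $\|\mu\|=O(a^{-1/2})$, and the same holds for relabelled data.

If $\kappa'=\infty$, then $\mathcal E(\nu)\to0$, and Lemma A.2 shows that the power tends to one. If $\kappa'<\infty$, we may take $\phi_f\equiv1$. When $r<1$ we have $\langle\mu,\omega\rangle\ge\bar r\|\mu\|^2$, so for every $r$ Lemma A.1 gives $T_0\ge(\nu^2-6a)\|\mu\|^2$.

By the second part of Lemma A.3, the proportion of permuted statistics above $\sqrt2\nu sy$ has mean tending to $1-\Phi(y)$ and variance tending to zero. This is the argument of Hoeffding (1952). The standardized critical value thus converges to $z_{1-\alpha}$. By the first part of Lemma A.3, the limiting power is at least $\Phi(\kappa-z_{1-\alpha})$.

For $r>1$ the procedure ignores the historical sample, so this also bounds $\Pi^0_\eta$ from below.

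*Optimality.* Use the prior of Appendix A.3 with $\tau s=(1+\iota)\epsilon$ and bias parameter $r'=\min\{r/(1+2\iota),1\}$. We have $\tau^2\asymp1/(\nu s)$, so $\tau/\eta\to0$. Also $\sigma_1/s\to0$.

By Lemma A.4, we can let $\iota\to0$ slowly enough that $\epsilon\le\|\mu_f\|\le(1+2\iota)\epsilon$ with probability tending to one. The alternative prior then concentrates on $\mathcal A(\epsilon,r\lambda\epsilon)$. Since $r\ne1$, we have $\nu_{r'}/\nu_r\to1$. Lemma A.6, with $t=\lceil(1+a^{-1/3})N\rceil/N$, gives

$$\limsup\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le\kappa^2/2.\tag{7}$$

Let $\widetilde T=T/(\sqrt2\nu s)$, computed with parameter $r$ and $\phi_f\equiv1$. Applying Lemmas A.1 and A.3 conditionally on $G$ shows that

$$\widetilde T\rightsquigarrow\mathcal N(0,1)\ \text{ under }\mathbb P_0,\qquad\widetilde T\rightsquigarrow\mathcal N(\kappa,1)\ \text{ under }\mathbb P_1 .$$

Let $\phi\in\{0,1\}$ be the decision of any valid, possibly randomized test. From any subsequence, extract a further one along which the law of $(\widetilde T,\phi)$ converges to $\mathbb L_j$ under $\mathbb P_j$, for $j=0,1$. By (7), data processing and lower semicontinuity, $\mathrm{KL}(\mathbb L_1\|\mathbb L_0)\le\kappa^2/2$.

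The first marginals alone already have divergence $\kappa^2/2$. By the chain rule, the conditional law of $\phi$ given $\widetilde T$ is therefore the same under $\mathbb L_0$ and $\mathbb L_1$. This conditional law is a level-$\alpha$ test of $\mathcal N(0,1)$ against $\mathcal N(\kappa,1)$. The Neyman–Pearson lemma bounds its power by $\Phi(\kappa-z_{1-\alpha})$.

Hence $\limsup\mathbb P_1(\phi=1)\le\Phi(\kappa-z_{1-\alpha})$, and the same bound holds for the infimum of the power over $\mathcal A(\epsilon,r\lambda\epsilon)$. ∎

### B.6 Proof of Theorem 3.6

Let $\mathcal G,\mathcal G'$ be independent $\mathcal N(0,\Sigma)$ vectors. For finite $J\le\operatorname{rank}\Sigma$, the subscripts $\le J$ and $>J$ denote projection onto the span of $e_1,\dots,e_J$ and onto its orthogonal complement.

**Step 1: the Gaussian problem.** Observe $z+\mathcal G_{\le J}$, with $z$ in that span. Let $\Pi_J$ be the maximin power at level $\alpha$ for testing $z=0$ against $\|z\|=\kappa$.

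The sphere is compact and the set of level-$\alpha$ tests is weak-* compact. By the minimax theorem, a maximin test is the Neyman–Pearson test against a least favourable prior, which we may symmetrize. Its likelihood ratio is a mixture of hyperbolic cosines, so its acceptance region $K$ is closed, convex and symmetric.

The values $\Pi_J$ are nonincreasing in $J$. Let $\Pi_*$ be their infimum, so that $\Pi_*\le\Pi_1<1$. To see that $\Pi_*>\alpha$, put $p_J=\prod_{j\le J}(1+\sigma_j)^{-1/2}\ge e^{-1/2}$. Consider the randomized test

$$x\mapsto\alpha+\alpha(1-\alpha)\big(p_J-e^{-\|x\|^2/2}\big).$$

It has level $\alpha$, and its power on the sphere is at least $\alpha+\alpha(1-\alpha)e^{-1/2}(1-e^{-\kappa^2/4})$.

Let $\Psi(z)=\Pr(z+\mathcal G_{\le J}\notin K)$. For some $c>0$ independent of $J$,

$$\Psi(z)\le\alpha+\tfrac12\langle z,\Sigma^{-1}z\rangle,\tag{8}$$

$$\Psi(z)\ge\Pi_*+c\min(\|z\|/\kappa-1,\,1)\qquad\text{if }\|z\|\ge\kappa,\tag{9}$$

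$$\Psi(z)\ge\Pi_*-\sqrt{(\kappa^2-\|z\|^2)/\sigma_1}\qquad\text{if }\|z\|\le\kappa.\tag{10}$$

For (8), symmetry of $K$ and $\cosh\ge1$ give $1-\Psi(z)\ge(1-\alpha)e^{-\langle z,\Sigma^{-1}z\rangle/2}$. For (9), $1-\Psi$ is log-concave by Prékopa's theorem, so

$$1-\Psi(z)\le(1-\alpha)\Big(\frac{1-\Pi_*}{1-\alpha}\Big)^{\|z\|/\kappa}\qquad\text{if }\|z\|\ge\kappa.$$

For (10), move $z$ to the sphere along $\pm e_1$, by a distance of at most $\sqrt{\kappa^2-\|z\|^2}$. The total variation distance between the two Gaussian laws is at most this distance divided by $\sqrt{\sigma_1}$.

**Step 2: passage to finite samples.** Let $\hat\xi_d$ be the mean embedding of the whole trial sample, and put

$$V=\sqrt a(\hat\xi_c-\hat\xi_t),\qquad W=\sqrt a(\hat\xi_h-\hat\xi_d)/\lambda .$$

Their means are $z=\sqrt a\mu$ and $z'=\sqrt a\omega$. On $\mathcal A(\epsilon,r\lambda\epsilon)$ we have $\|z\|\ge\kappa$ and $\|z'-z\|\le r\kappa$. Along any sequence of triples in $\mathcal Q_\eta^3$,

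$$(V-z,\,W-z')\rightsquigarrow(\mathcal G,\,b_*^{-1/2}\mathcal G').$$

Indeed, Lindeberg's theorem handles finitely many coordinates, and (1) controls the second moments of the remaining ones.

Similarly, the permutation law of $V$ converges weakly to that of $\mathcal G$, in probability. This follows from the central limit theorem for sampling without replacement from bounded populations (Hájek, 1960), since the pooled sample covariance converges to $\Sigma$ in trace norm. In finite dimensions, weak convergence to a nondegenerate Gaussian law is uniform over convex sets (Ranga Rao, 1962).

Given an event $E$ determined by $(V,W)$, let $\hat p$ be the proportion of all relabellings for which it occurs. Note that $W$ does not change under relabelling. The test that rejects with probability

$$\mathbb 1_E\min(1,\alpha/\hat p)\tag{11}$$

is valid, by exchangeability. If $\hat p\le\alpha+\gamma+o_{\Pr}(1)$, its power is at least $\Pr(E)-\gamma/\alpha-o(1)$.

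**Step 3: no gain for $r\ge1$.** For $z$ on the sphere of Step 1, let $f=a^{-1/2}\langle\Sigma^{-1}z,\zeta\rangle$. For large $a$, the densities $(1+\lambda f,\ 1-(1-\lambda)f,\ 1)$ define a triple in $\mathcal A(\epsilon,\lambda\epsilon)$. Its log-likelihood ratio against $(P,P,P)$ is

$$\langle\Sigma^{-1}z,V\rangle-\tfrac12\langle z,\Sigma^{-1}z\rangle+o_{\Pr}(1).$$

For any valid tests $\phi$, pass to a subsequence along which $(V_{\le J},\phi)$ converges under $(P,P,P)$. By Le Cam's third lemma, the limiting power at every $z$ is that of a single level-$\alpha$ test in the Gaussian problem. Hence $\limsup\Pi_\eta(\epsilon,\lambda\epsilon)\le\Pi_J$ for every $J$.

Conversely, fix a small $t>0$ and choose $J$ with $\mathbb E\|\mathcal G_{>J}\|^2\le t^4$. Apply (11) to

$$E=\{V_{\le J}\notin K\}\cup\{\|V_{>J}\|>t\}.$$

This test ignores the historical sample, and $\hat p\le\alpha+t^2+o_{\Pr}(1)$. If $\|z_{>J}\|>2t$, then $\Pr(E)\ge1-t^2-o(1)$. Otherwise $\|z_{\le J}\|^2\ge\kappa^2-4t^2$, and (9) and (10) give $\Pr(E)\ge\Pi_*-2t/\sqrt{\sigma_1}-o(1)$.

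Letting $t\to0$ gives $\liminf\Pi_\eta^0(\epsilon)\ge\Pi_*$. For $r\ge1$ we have $\Pi_\eta^0(\epsilon)\le\Pi_\eta(\epsilon,r\lambda\epsilon)\le\Pi_\eta(\epsilon,\lambda\epsilon)$, so all three converge to $\Pi_*$.

**Step 4: strict gain for $r<1$.** We shift $V$ slightly towards $W$. This raises the power at first order, while changing the size only at higher order. Below, $o(t)$ refers to $t\to0$, and $o(1)$ refers to $a\to\infty$ with $t$ fixed. Both are uniform over the alternatives.

Put $\iota=(1-r)\kappa/4$ and $R=t^{-1/6}$. Let $I$ be the number of eigenvalues that are at least $t^{1/3}$, so that $I\le t^{-1/3}$. Choose $J\ge I$ with $\mathbb E\|\mathcal G_{>J}\|^2\le t^4$. Define

$$\widetilde V=V_{\le J}+tW_{\le I}\mathbb 1\{\|W_{\le I}\|\le R\},$$

$$E=\{\widetilde V\notin K\}\cup\{\|V_{>J}\|>t\}\cup\{\|V_{>I}\|>\iota\}\cup\{\|V\|>R/4\}.$$

As $t\to0$, we have $\mathbb E\|\mathcal G_{>I}\|\to0$, and the covariance of $\mathcal G_{>I}$ has operator norm at most $t^{1/3}$. Gaussian concentration therefore gives $\Pr(\|\mathcal G_{>I}\|\ge\iota)=o(t)$. It also gives $\Pr(\|\mathcal G\|\ge c'R)=o(t)$ for every fixed $c'>0$. By (8),

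$$\hat p\le\alpha+\tfrac12t^2R^2t^{-1/3}+o(t)+o_{\Pr}(1)=\alpha+o(t)+o_{\Pr}(1).$$

If $\|z_{>J}\|>2t$, or $\|z_{>I}\|>2\iota$, or $\|z\|>R/3$, then $\Pr(E)\ge1-o(t)-o(1)$.

Suppose none of these holds. For small $t$ we have $\|z'\|\le R/2$, so the indicator in $\widetilde V$ equals one with probability $1-o(t)-o(1)$. The Gaussian approximation to $V_{\le J}+tW_{\le I}$ has mean

$$z^*=z_{\le J}+tz'_{\le I}.$$

Its first $I$ variances exceed those of $\mathcal G_{\le J}$ by the factor $1+t^2/b_*$. It is therefore within $O(t^2\sqrt I)=o(t)$ of the law of $z^*+\mathcal G_{\le J}$ in total variation.

Since $\|z_{\le I}\|\ge\kappa-2\iota=(1+r)\kappa/2$,

$$\langle z_{\le I},z'\rangle\ge\|z_{\le I}\|\big(\|z_{\le I}\|-r\kappa\big)\ge(1-r)\kappa^2/4 .$$

It follows that

$$\|z^*\|^2\ge\kappa^2-4t^2+t(1-r)\kappa^2/2 .$$

By (9), $\Pr(E)\ge\Pi_*+c''t-o(t)-o(1)$ for some $c''>0$ independent of $t$. The valid test (11) loses only a further $o(t)+o(1)$. For a sufficiently small fixed $t$, its limiting worst-case power is thus strictly greater than $\Pi_*$. ∎
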